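# Local Access to Huge Random Objects: Simpler Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

How much must a generator remember about a random object that it reveals piece by piece? Biswas, Rubinfeld and Yodpinyanee showed that a random graph with independent edges can be generated on demand, with polylogarithmic resources for each Vertex-Pair, Next-Neighbor or Random-Neighbor query.

We give a simpler proof. Every query becomes a sequence of one-sided tests of single pairs, and Bayes' rule tells us how to answer each test. The proof needs no partition into blocks, and it drops one of the two original hypotheses.

We also reprove their theorems on Dyck paths and on colorings. For Dyck paths, one splitting rule supports both Height and First-Return queries and samples exactly. For colorings, a sum over colors reduces the cost analysis to a one-line recurrence and improves the exponent.

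## 1 Introduction

A sub-linear algorithm reads little of its input, so a random input need only be generated where it is read. Biswas, Rubinfeld and Yodpinyanee [BRY] carry this out for random graphs, Catalan objects and colorings. We take their first theorem, on undirected graphs, as the main one. The other two parts also have short proofs, which we give in independent sections. We do not revisit their constructions specific to the Stochastic Block and Small World models.

**Random Graphs (Section 3).** Each pair $\{u,v\}\subseteq[n]$ is an edge independently with probability $p_{uv}=p_{vu}$, and $p_{vv}=0$. There are three queries:

- Vertex-Pair$(u,v)$ decides whether $u$ and $v$ are adjacent.
- Successive calls to Next-Neighbor$(v)$ list the neighbors of $v$ in increasing order, and then return $n+1$.
- Random-Neighbor$(v)$ returns a fresh uniform neighbor of $v$, or reports that there is none.

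**Theorem 1 (main theorem).** *Suppose that the sums $\sum_{u=a}^b p_{vu}$ can be computed in $\mathrm{poly}(\log n)$ time. Then the three queries have a local-access implementation using $\mathrm{poly}(\log n)$ time, additional space and random bits per query.*

The original statement also assumes that the products $\prod_{u=a}^b(1-p_{vu})$ can be computed.

**Catalan Objects (Section 4).** A Dyck path has $2n$ steps of $\pm1$, starts and ends at height $0$, and is never negative. Height$(t)$ is its height after $t$ steps. If step $t+1$ goes up, First-Return$(t)$ is the least $t'>t$ with the same height as $t$.

**Theorem 2.** *Height and First-Return queries to an exactly uniform Dyck path have a local-access implementation using $\mathrm{poly}(\log n)$ time, additional space and random bits per query.*

**Random Colorings (Section 5).** The input is a graph with $n$ vertices and maximum degree $\Delta\ge1$, accessed by neighborhood probes. There are $q=3\alpha\Delta$ colors.

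**Theorem 3.** *Let $q>5\Delta$ and $\gamma=-\ln(1-2\Delta/q)/\ln\alpha$, so that $\gamma<1$. There is a memory-less implementation of a color assignment that is $\epsilon$-close in $L_1$ to a uniform valid $q$-coloring. The color of a vertex is found using*
$$O\big((n/\epsilon)^{\gamma}\,\Delta\log(n/\epsilon)\big)$$
*expected time, probes and reads of the public random tape. If $q\ge9\Delta$, then $\gamma\le1/\alpha$.*

The original theorem has exponent $4/\alpha$ for $q\ge9\Delta$. Like ours, its proof bounds the expected cost and counts one random color as one read.

| Object | Proof in [BRY] | This paper |
|---|---|---|
| Graphs | Blocks, a filling procedure, two lemmas on block sizes, rejection across blocks, a lemma on accumulated error | Bayes' rule for one pair, one sampling routine |
| Dyck paths | Three samplers, a boundary invariant, asymptotic estimates, piecewise integration | One sampler, bounded by unimodality |
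| Colorings | An imported coupling bound, a recurrence over all earlier epochs | A direct coupling, a one-step recurrence |

### 1.1 Related Work

Goldreich, Goldwasser and Nussboim [GGN] began the study of huge random objects, and Even, Levi, Medina and Rosén [ELMR] introduced Next-Neighbor queries. Later work gives memory-less access to dense $G(n,p)$ together with a maximal independent set [B+]. We know of no proofs of Theorems 1 and 2 simpler than the original ones.

For graphs, we keep the pointers, lists of known neighbors and dictionary of queried pairs from [BRY]. Skipping over non-edges is standard [BB, ELMR], and Lemma 4 is a case of thinning [LS, Sha]. Our contribution is to answer Random-Neighbor by noisy tests, which leave the edges conditionally independent.

For Dyck paths, we combine top-down interval sampling [GGN] with the tree of interval minima used for balanced parentheses [NS]. Bisection with information about extrema has also been used for Brownian motion [BPR]. The rejection bound that we obtain from unimodality is of the kind used by Devroye [Dev1, Dev2].

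For colorings, the coupling is of a classical kind [Jer, DGJ], and the order of evaluation is essentially that of [BRY]. Our contribution is the way the calls are counted. Backward evaluation of a systematic scan appears in [F+]. Liu, Wang and Yin [LWY] extend it with partial information about colors, obtaining expected time $O(\Delta^2q)$ per vertex when $q\ge65\Delta$. See also [ELS] on exact local sampling. We do not claim that Theorem 3 has the best range of $q$ among all kinds of local samplers.

## 2 Model and Overview of our Techniques

We use the model of [BRY]. A *local-access implementation* does no preprocessing and answers all queries consistently with one object. The law of that object must be $n^{-c}$-close in $L_1$ to the target, for any chosen constant $c$. In Theorems 1 and 2, each query meets its resource bound *with high probability* (w.h.p.), meaning with probability at least $1-n^{-c}$. Queries are unlimited in number and are chosen by an adversary who sees all past random bits.

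An implementation is *memory-less* if the object depends only on the input and a public random tape, and nothing is stored between queries.

### 2.1 The Three Ideas

**Graphs.** Keep each neighbor of $v$ independently with a small probability, and choose uniformly among those kept. This gives a uniform neighbor without finding the degree. If we condition on the whole kept set, each pair has undergone a separate experiment, so the edges stay independent.

**Dyck paths.** If every interval knows its minimum height, a first return is found by searching a tree. We therefore sample midpoint heights and minima together.

**Colorings.** An update of $v$ can affect the question "does $v$ have color $c$?" for only two values of $c$: the old color and the proposed one. So the question is cheap for a random $c$.

### 2.2 Basic Tools for Efficient Sampling

Uniform reals are revealed one bit at a time. Suppose a threshold can be computed to $b$ bits in time $\mathrm{poly}(b,\log n)$. Then its comparison with a uniform real is decided exactly, and $O(\log n)$ bits suffice w.h.p. All coins are tossed in this way.

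**Lemma 4 (thinning).** *Let $0\le\beta_u\le\min(1,w_u)$ for $u$ in an interval of integers, and write $w[a,b]=\sum_{u=a}^b w_u$. Starting with $a$ at the left end, repeat the following* jump*:*

1. *Draw $\xi$ uniformly from $[0,1)$. Binary search for the least $u\ge a$ with $w[a,u]>\xi$, and stop if there is none.*
2. *Report $u$ with probability $\beta_u/h_u$, where $h_u=\min\{1,\ w_u/(1-w[a,u-1])\}$. Set $a=u+1$.*

*Each $u$ is reported independently with probability $\beta_u$. For any $W>0$, the probability that the first $\lceil8W\rceil$ jumps all land in an initial segment of weight at most $W$ is at most $e^{-W}$.*

*Proof.* Condition on the landings and reports at indices before $u$. These determine the start $a$ of the current jump, and its $\xi$ is uniform on $[w[a,u-1],1)$. So the jump lands at $u$ with probability $h_u\ge\beta_u$, and $u$ is reported with probability $\beta_u$.

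A jump that lands covers weight greater than its $\xi$. The sum of $J=\lceil8W\rceil$ independent uniforms is at most $W$ with probability at most $W^J/J!\le(e/8)^J\le e^{-W}$. ∎

## 3 Local-Access Implementations for Random Undirected Graphs

Let $L=C\ln n$ for a large constant $C$. Put $\mu_v=\sum_u p_{vu}$ and $\theta_v=L/\max(L,\mu_v)$. We treat the given sums as exact until Section 3.4.

### 3.1 Queries as Sequences of Tests

First imagine that the graph $G$ has been sampled in full. A *$\theta$-test* of a pair is positive if the pair is an edge and a fresh coin of bias $\theta$ comes up heads. The *ideal process* answers queries as follows.

- **Vertex-Pair$(u,v)$.** Return the result of a $1$-test of $\{u,v\}$.
- **Next-Neighbor$(v)$.** Run $1$-tests of $\{v,u\}$ for $u=\mathrm{last}[v]+1,\dots,n$ until one is positive. Return that $u$, or $n+1$ if there is none. Store the answer in $\mathrm{last}[v]$, which is initially $0$.
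- **Random-Neighbor$(v)$.** Run a $\theta_v$-test of every pair $\{v,u\}$; we call this a *sweep*. Return a uniform $u$ among those that tested positive. If there are none and $\theta_v=1$, report that $v$ is isolated. If there are none and $\theta_v<1$, *fall back*: call Vertex-Pair$(v,u)$ for every $u$ and answer from the full list.

The answers are correct. In particular, given $G$ and the past, Random-Neighbor treats all neighbors of $v$ symmetrically, so its output is uniform.

### 3.2 Answering Tests without the Graph

The *transcript* lists the tests made so far and their results. For a pair $e$, let $z_e$ be the product of $1-\theta$ over its tests. This is the probability that they would all miss an edge.

**Lemma 5.** *Given the transcript, the edges of $G$ are independent. A pair $e$ that has tested positive is present with probability $r_e=1$. Any other pair is present with probability*
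$$r_e=\frac{p_ez_e}{1-p_e+p_ez_e}\le p_e .$$

*Proof.* The choice of each test depends only on earlier results and on coins independent of $G$. So, as a function of $G$, the probability of the transcript is proportional to a product with one factor for each pair. For a pair with a positive test, the factor vanishes if the edge is absent. For any other pair, it is $z_e$ if the edge is present and $1$ if it is absent. Apply Bayes' rule. ∎

The implementation never samples $G$. It declares a $\theta$-test of $e$ positive with probability $\theta r_e$. By induction, its transcript has the same law as in the ideal process. This remains true if we finish with a $1$-test of every pair, so the answers and the graph have the correct joint law.

Seeing past random bits does not help the adversary. An adversary in the ideal process could draw them itself, from their conditional law given the history and the query's results, without consulting $G$.

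**Data structure.** Besides $\mathrm{last}$, we store the set $K_v$ of known neighbors of $v$, the number $k_v$ of sweeps at $v$, and the set $Q$ of pairs given to Vertex-Pair. All are kept in balanced search trees with subtree sizes, and entries are created on first use. If $e=\{u,v\}$ has never tested positive, then (with $0^0=1$)
$$z_e=\begin{cases}0&\text{if } e\in Q,\ u\le\mathrm{last}[v]\text{ or }v\le\mathrm{last}[u],\\ (1-\theta_u)^{k_u}(1-\theta_v)^{k_v}&\text{otherwise.}\end{cases}$$
Thus one counter increment records all the negative results of a sweep.

To keep the counters bounded, we follow the $k$-th sweep at $v$, for $k\le n$, with a call to Vertex-Pair$(v,k)$. After $n$ sweeps every pair at $v$ is in $Q$, and we stop counting.

### 3.3 Skipping the Negative Tests

A sweep or a Next-Neighbor query tests consecutive pairs $\{v,u\}$ with a common $\theta$. We generate its positive results by Lemma 4, with
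$$\beta_u=\theta\, r_{vu},\qquad w_u=\theta\big(p_{vu}+\mathbf 1[u\in K_v]\big),$$
and update the data structure afterwards. Next-Neighbor stops at its first report. Lemma 5 gives $\beta_u\le\min(1,w_u)$. Computing $w[a,b]$ takes one of the given sums and a range count in $K_v$.

**Lemma 6.** *At any given query of the ideal process, the following hold except with probability $O(n^3e^{-L})$.*

1. *For all $v$, every interval $I$ containing no neighbor of $v$ has $\sum_{u\in I}p_{vu}\le L$.*
2. *For all $v$, we have $\theta_v\deg v\le3L$.*
3. *The query does not fall back.*

*Proof.* Let $N$ be the number of neighbors of $v$ in an interval $I$, and let $\mu=\mathbb E N$. For $x\ge-1$,
$$\mathbb E\,(1+x)^N=\prod_{u\in I}(1+xp_{vu})\le e^{x\mu}.$$

For (1), take $x=-1$. If $\mu>L$, then $\Pr[N=0]\le e^{-L}$. There are at most $n^3$ choices of $v$ and $I$.

For (2), take $I=[n]$ and $x=\theta_v$. Since $2^{\theta_v}\le1+\theta_v$, Markov's inequality gives $\Pr[\theta_v\deg v>3L]\le e^L/8^L\le e^{-L}$. Sum over $v$.

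For (3), take $I=[n]$ and $x=-\theta_v$. Given $G$ and the past, a sweep at $v$ finds nothing with probability $(1-\theta_v)^{\deg v}$. If $\theta_v<1$, this has mean at most $e^{-L}$. Summing over such $v$ covers the adversary's choice of vertex. ∎

*Proof of Theorem 1.* Correctness was shown in Sections 3.1 and 3.2. The implementation has the law of the ideal process, so we may assume (1)–(3).

In Next-Neighbor, every jump but the last lands before the answer. That interval contains no neighbor, so its weight is at most $L$. In a sweep, the total weight is at most $\theta_v(\mu_v+\deg v)\le4L$.

By Lemma 4 with $W=4L$, the query makes $O(\log n)$ jumps w.h.p. Each jump uses $O(\log n)$ range sums and one coin, and records at most one edge. Vertex-Pair uses a single coin. ∎

### 3.4 Finite Precision

Suppose the sums are returned as multiples of $\delta$ with error at most $\delta$, where $\delta=\Theta(n^{-c-3})$ is a power of two. For $u<v$, replace $p_{uv}=p_{vu}$ by the value returned for the one-term sum, clipped to $[0,1]$. This changes the law of $G$ by at most $n^2\delta$ in $L_1$. We sample the rounded model exactly, so no error accumulates.

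Let $S_v(u)$ be the returned prefix sum, with $S_v(0)=0$. Define $\theta_v$ using $S_v(n)$ in place of $\mu_v$. In $w_u$, replace $p_{vu}$ by
$$S_v(u)-S_v(u-1)+3\delta .$$
This exceeds the rounded probability by between $0$ and $6\delta$, and its range sums telescope. So Lemma 4 applies. All means and total weights move by $O(n\delta)$, which affects only constants.

The weights are now rationals with $O(\log n)$ bits. For a pair with no positive test, either $p_e=r_e=1$ or the denominator of $r_e$ is at least $\delta$. Repeated squaring computes $z_e$ to any required precision, so every coin can be tossed as in Section 2.2.

## 4 Implementing Random Catalan Objects

### 4.1 Types of Paths

Write a path as a word in $\mathsf U$ (up) and $\mathsf D$ (down). Deleting two consecutive letters $\mathsf{UD}$ changes neither its final height nor its minimum. Repeating this reduces the word to $\mathsf D^a\mathsf U^b$, where $-a$ is the minimum and $b-a$ is the final height, both relative to the start. We call this reduced word the *type* of the path, and $s=a+b$ the *size* of the type. Dyck paths are the paths of empty type.

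By the reflection principle, the number of paths of length $\ell$ with a given type depends only on its size:
$$f_\ell(s)=\binom{\ell}{\frac{\ell-s}2}-\binom{\ell}{\frac{\ell-s}2-1}=\frac{s+1}{\ell+1}\binom{\ell+1}{\frac{\ell-s}2}.$$
Indeed, among paths ending at $b-a$, the first binomial counts those reaching $-a$, and the second counts those reaching $-a-1$. We set $f_\ell(s)=0$ unless $0\le s\le\ell$ and $s\equiv\ell\pmod2$. On this support, the ratio
$$\frac{f_\ell(s+2)}{f_\ell(s)}=\frac{s+3}{s+1}\cdot\frac{\ell-s}{\ell+s+4}\tag{1}$$
decreases with $s$. So $f_\ell$ is log-concave in steps of two.

**Lemma 7.** *A uniform path of length $\ell=\ell_1+\ell_2$, with a given type $\tau$ of size $s$, can be sampled as follows. Choose $0\le i\le s$ and $k\ge0$ with probability*
$$P(i,k)=\frac{f_{\ell_1}(k+i)\,f_{\ell_2}(k+s-i)}{f_\ell(s)}.$$
*Write $\tau=\tau_1\tau_2$ with $|\tau_1|=i$. Concatenate independent uniform paths of lengths $\ell_1,\ell_2$ and types $\tau_1\mathsf U^k$, $\mathsf D^k\tau_2$.*

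*Proof.* When two reduced words are concatenated, some $\mathsf U^k\mathsf D^k$ cancels at the junction and nothing else does. So the result is $\tau$ exactly when the two words have the stated form. Their sizes $k+i$ and $k+s-i$ determine $(i,k)$, and the numerator counts the corresponding paths. ∎

### 4.2 Sampling a Split

If $\ell$ is even, we split the path into equal halves. If $\ell>1$ is odd, we split off its last step.

**Lemma 8.** *For $\ell\le2n$, the pair $(i,k)$ can be sampled exactly in $\mathrm{poly}(\log n)$ time w.h.p.*

*Proof.* We can compute $\ln m!$ to $b$ bits in time $\mathrm{poly}(b,\log m)$. For $m\le b$ this is direct. Otherwise take $b$ terms of Stirling's series, whose error is at most the first omitted term [DLMF, §5.11]. Hence $P(i,k)$ can be computed as Section 2.2 requires.

For odd $\ell$, the only outcomes are $(s,1)$ and $(s-1,0)$, so one coin suffices.

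Let $\ell$ be even, so that $s$ is even. For fixed $i$, the function $P(i,\cdot)$ is log-concave on its support, which consists of the $k\equiv\ell/2-i\pmod 2$ with $0\le k\le\ell/2-\max(i,s-i)$. Binary search using (1) finds a mode $k_i$. Write $i=s/2+x$ and $k=k_i+2y$. We claim that
$$P(i,k)\le\frac1{(1+|x|)(1+|y|)}.\tag{2}$$

The $1+|y|$ values of $k'$ from $k$ to $k_i$, in steps of two, satisfy $P(i,k')\ge P(i,k)$. For each such $k'$, the function $P(\cdot,k')$ is log-concave in steps of two and symmetric under $i\mapsto s-i$. So the $1+|x|$ values of $i'$ from $i$ to $s-i$, in steps of two, satisfy $P(i',k')\ge P(i,k')$. We have found $(1+|x|)(1+|y|)$ outcomes at least as likely as $(i,k)$, which proves (2).

Let $J=\lceil\log_2\ell\rceil+1$. Let $g$ be the law of a uniform integer in $[-2^j,2^j]$, where $j$ is uniform in $\{0,\dots,J-1\}$. Considering the least $j$ with $2^j\ge|x|$ gives
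$$g(x)\ge\frac1{4J(1+|x|)}\qquad(|x|\le\ell).$$

Draw $x$ and $y$ independently from $g$. Reject if they do not describe a pair $(i,k)$ in the support of $P$. Otherwise accept with probability $P(i,k)/(16J^2g(x)g(y))$, which is at most $1$ by (2). A trial outputs each $(i,k)$ with probability exactly $P(i,k)/(16J^2)$. So the first accepted pair has law $P$, and $O(\log^3n)$ trials suffice w.h.p. ∎

### 4.3 Supporting Height and First-Return Queries

*Proof of Theorem 2.* Start with the interval $[0,2n]$ and the empty type. Split recursively down to single steps, with independent randomness at each node. The tree has depth $O(\log n)$. By Lemma 7 and induction, its leaves spell a uniform Dyck path.

We generate the children of a node only when they are first needed. This does not change the tree, whatever the queries are. There are fewer than $4n$ nodes, so w.h.p. every split is fast. Each node stores its type and starting height, which determine its final and minimum heights.

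For Height$(t)$ with $t\ge1$, descend to the leaf of step $t$ and return its final height.

For First-Return$(t)$, let $y$ be the height at $t$. We want the first time after $t+1$ at which the height is at most $y$. The right siblings of the nodes on the path to step $t+1$ partition the remaining steps. Take the leftmost of these whose minimum is at most $y$; one exists because the path ends at $0$. Descend from it, going left if the left child has minimum at most $y$, and right otherwise. The right endpoint of the leaf reached is the answer.

Each query makes $O(\log n)$ splits. ∎

## 5 Random Coloring of a Graph

Put $\rho=\Delta/q=1/(3\alpha)<1/5$ and $T=\lceil\ln(2n/\epsilon)/\ln\alpha\rceil$.

### 5.1 The Markov Chain

Initially every vertex has color $1$. In each epoch $t=1,\dots,T$, the vertices are updated in the order $1,\dots,n$. Vertex $v$ reads an independent uniform color $c_t(v)$ from the public tape, and adopts it unless a neighbor currently has it. Let $X_t$ be the assignment after epoch $t$.

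**Lemma 9.** *$X_T$ is $\epsilon$-close in $L_1$ to a uniform valid coloring.*

*Proof.* Run a second copy $Y$ with the same proposals, starting from a uniform valid coloring. Each update is a symmetric transition on valid colorings, so $Y$ stays uniform.

Suppose that just before $v$ is updated, the copies disagree at each vertex with probability at most $d$. They can disagree at $v$ afterwards in two ways.

- They disagreed at $v$ already, and both reject. This has probability at most $\rho d$.
- Exactly one rejects. Then the proposal is one of the two colors at a disagreeing neighbor, which has probability at most $2\rho d$.

The total is at most $3\rho d=d/\alpha\le d$. So the bound $d$ persists through the epoch, and improves to $d/\alpha$ at its end. Therefore $\Pr[X_T\ne Y_T]\le n\alpha^{-T}\le\epsilon/2$. ∎

### 5.2 Local Coloring Algorithm

Has$(v,c,t)$ decides whether $X_t(v)=c$, and Accepted$(v,t)$ decides whether $v$ adopts its proposal in epoch $t$. For a neighbor $w$ of $v$, let $t_w=t$ if $w<v$, and $t_w=t-1$ otherwise.

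```
Has(v, c, t):
    if t = 0: return [c = 1]
    old := Has(v, c, t-1)
    if old or c = c_t(v):
        if Accepted(v, t): return [c = c_t(v)]
    return old

Accepted(v, t):
    call Has(w, c_t(v), t_w) for every neighbor w of v
    return true if all these calls return false

Color(v):
    for t = T, ..., 1:
        if Accepted(v, t): return c_t(v)
    return 1
```

Each nested call to Has concerns a strictly earlier update or the initial state. So the procedures terminate, and they are correct by induction on the updates.

Let $H(v,c,t)$ count the calls to Has during Has$(v,c,t)$, including the first. Let $A(v,t)$ count the calls to Has during Accepted$(v,t)$.

**Lemma 10.** $\mathbb E\,A(v,t)\le\Delta(t+1)(1-2\rho)^{-t}$.

*Proof.* Put $\bar H(v,t)=\frac1q\sum_cH(v,c,t)$. Let $h_t$ be the maximum of $\mathbb E\,\bar H(v,t')$ over all $v$ and all $t'\le t$. It is finite, and $h_0=1$.

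Has$(v,c,t)$ calls Accepted$(v,t)$ only when $c\in\{X_{t-1}(v),c_t(v)\}$. Thus, for every setting of the tape,
$$\bar H(v,t)\le1+\bar H(v,t-1)+\tfrac2q\,A(v,t).$$
The function $H(w,\cdot,t_w)$ depends only on proposals made before $c_t(v)$. Hence
$$\mathbb E\,A(v,t)=\sum_{w\sim v}\mathbb E\,\bar H(w,t_w)\le\Delta h_t .$$
Together these give $h_t\le1+h_{t-1}+2\rho h_t$. By induction, $h_t\le(t+1)(1-2\rho)^{-t}$. ∎

*Proof of Theorem 3.* Color$(v)$ returns $X_T(v)$, which depends only on the graph and the tape. Lemma 9 gives the distribution.

The loop reaches epoch $t$ only if all $T-t$ later proposals of $v$ are rejected. Condition on all proposals up to and including $c_t(v)$, which determine $A(v,t)$. The later rejections then have probability at most $\rho^{T-t}$. So the expected cost is
$$O\Big(\sum_{t\le T}\rho^{T-t}\big(1+\mathbb E\,A(v,t)\big)\Big)=O\big(\Delta T(1-2\rho)^{-T}\big)=O\big((n/\epsilon)^\gamma\Delta\log(n/\epsilon)\big).$$
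We have $\gamma<1$ because $3\rho<1-2\rho$. If $\rho\le1/9$, then
$$\gamma\le\frac{2\rho}{(1-2\rho)\ln3}\le3\rho=\frac1\alpha.\qquad∎$$

## 6 Open Problems

These proofs do not settle the following questions from [BRY].

- Can Theorem 1 support degree queries? Revealing a degree destroys the independence in Lemma 5.
- Is there a memory-less version of Theorem 1?
- Can memory-less access to colorings reach $q=2\Delta$? Our exponent reaches $1$ at $q=5\Delta$.
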